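# Bisimulation metrics for weighted automata from one uniform limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balle, Gourdeau and Panangaden showed that a weighted automaton, discounted below the inverse of its joint spectral radius, has a unique fixed-point seminorm. Its kernel is bisimilarity, and the induced distance is continuous in the weights. We prove all of this in under a page, from the definitions, by writing out the iterates of the fixed-point operator and observing that they converge locally uniformly in the automaton. The proof needs no adapted norm, no fixed-point theorem, no cited theorem on the joint spectral radius and no perturbation estimate. We also give short direct proofs of their learning bound, without its irreducibility hypothesis, and of their undecidability theorem.

## 1. The theorem

Let $\Sigma$ be a finite nonempty alphabet and $V$ a finite-dimensional real vector space with any norm. Linear maps and forms carry the induced norms.

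A *weighted automaton* $A$ consists of a vector $\alpha\in V$, a linear form $\beta$ on $V$, and linear maps $\tau_\sigma:V\to V$ for $\sigma\in\Sigma$. For a word $x=x_1\cdots x_t$ put $\tau_x=\tau_{x_t}\cdots\tau_{x_1}$ and $f_A(x)=\beta\tau_x\alpha$. Write $\Sigma^\infty$ for the set of infinite words and $x_{\le t}$ for the prefix of $x$ of length $t$. Convergence of automata on $V$ means convergence of $\alpha$, $\beta$ and each $\tau_\sigma$.

A *linear bisimulation* (Boreale [3]) is a subspace of $\ker\beta$ invariant under every $\tau_\sigma$. Two vectors are *bisimilar* if their difference lies in some linear bisimulation.

Fix $\gamma>0$ and put
$$a_t(A)=\gamma^t\max_{|x|=t}\|\tau_x\|.$$
The *joint spectral radius* $\rho(A)$ is defined by $\gamma\rho(A)=\limsup_t a_t(A)^{1/t}$. A change of norm changes $a_t$ by a bounded factor, so it does not affect $\rho$. Call $A$ *admissible* if $\gamma\rho(A)<1$.

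For a seminorm $p$ on $V$, define
$$(F_Ap)(v)=|\beta v|+\gamma\max_{\sigma\in\Sigma}p(\tau_\sigma v).$$
This is again a seminorm, since sums and finite maxima of seminorms are seminorms. Also define
$$s_A(v)=\sup_{x\in\Sigma^\infty}\ \sum_{t\ge0}\gamma^t\,|\beta\tau_{x_{\le t}}v|. \tag{1}$$

The *difference automaton* $A-A'$ acts on $V\oplus V'$. It has initial vector $(\alpha,-\alpha')$, final form $(v,v')\mapsto\beta v+\beta'v'$, and transitions $\tau_\sigma\oplus\tau'_\sigma$. In the maximum norm, $a_t(A-A')=\max\{a_t(A),a_t(A')\}$, so it is admissible when $A$ and $A'$ are. Their *bisimulation distance* is
$$d_\gamma(A,A')=s_{A-A'}(\alpha,-\alpha')=\sup_{x\in\Sigma^\infty}\sum_{t\ge0}\gamma^t\,|f_A(x_{\le t})-f_{A'}(x_{\le t})|.$$

The main result of [1] comprises its Theorems 5, 6, 8 and 14. Part (a) shows that our definition of $d_\gamma$ agrees with the fixed-point definition used there.

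**Theorem 1 (Balle–Gourdeau–Panangaden).** *Let $A$ be admissible.*

- **(a)** *$F_A$ has exactly one fixed point among the seminorms on $V$, namely $s_A$.*
- **(b)** *The kernel of $s_A$ is the largest linear bisimulation. Thus $s_A(u-v)=0$ if and only if $u$ and $v$ are bisimilar.*
- **(c)** *If $A_i\to A$, then $A_i$ is admissible for all large $i$, and $d_\gamma(A,A_i)\to0$.*

## 2. Previous proofs and what is new

**The original proof.** For (a), the authors of [1] take a nearly extremal norm from the Rota–Strang theorem [13] and use it to make the seminorms a complete metric space. They prove a contraction inequality and apply Banach's theorem. They then verify (1) separately.

For (c), they first prove a perturbation estimate by solving a recurrence (their Lemmas 24 and 25). This estimate needs a norm adapted to both automata. They obtain one for a whole tail of the sequence from three results: Barabanov's theorem that $\rho$ is continuous on compact sets of matrices [2], the invariance of $\rho$ under closure, and Rota–Strang again. Their learning bound also uses Wirth's theorem that $\rho$ is locally Lipschitz at irreducible sets [15].

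Comparisons and numbering refer to the arXiv text of [1]. I have not been able to compare with its later journal version.

**Related results.** In control theory, (1) is a worst-case value function of a switched system. The simplest earlier route to (a) that I know is to specialize Propositions 1–3 of Ninite, Banse, Berger and Jungers [10]. These are the Bellman equation, a comparison for supersolutions, and a comparison for subsolutions along a greedy trajectory. One must also check that (1) is a finite seminorm. This route already avoids Rota–Strang, but it does not give (c).

Berger [4] proves Lipschitz continuity of such value functions in the state, for fixed matrices, using an adapted norm. I know of no earlier proof of (c) other than that of [1].

**What is new.** The contribution is a proof in which existence, uniqueness, the closed form and continuity all follow from one estimate, (4) below.

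| Statement | Earlier proof | This paper |
|---|---|---|
| Fixed point and closed form | Rota–Strang, Banach and a separate verification; or three dynamic programming propositions | The iterates converge to (1) |
| Continuity | Perturbation estimate, continuity and closure theorems for $\rho$, Rota–Strang | The same convergence is locally uniform |
| Learning bound | Perturbation estimate, Rota–Strang, Wirth; irreducible targets only | A telescoping sum; no irreducibility |
| Undecidability | Inspection of a proof about probabilistic planning [9] | Direct reduction from Post's problem |

For (a) alone, the saving over the dynamic programming route is modest. The main saving is that (c), the technical part of [1], needs no further estimate.

The ingredients are classical. Writing out the iterates is Bellman's value iteration; for its exponential convergence in switched quadratic control, see [16]. Cutting products into blocks is the usual proof that a spectral radius is upper semicontinuous. The description of the largest bisimulation in (b) is Boreale's [3]. Each is proved where it is used.

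## 3. Proof of Theorem 1

**A geometric bound near $A$.** Choose $q$ with $\gamma\rho(A)<q<1$. Choose $k\ge1$ with $a_k(A)<q^k$, and then $C$ with $a_r(A)<Cq^r$ for $0\le r<k$. Each $a_t$ is continuous in the weights, so these finitely many strict inequalities persist on an open neighbourhood $\mathcal U$ of $A$. Cutting a word of length $t=jk+r$, with $0\le r<k$, into blocks gives
$$a_t(B)\le a_k(B)^j\,a_r(B)\le Cq^t\qquad(B\in\mathcal U,\ t\ge0). \tag{2}$$
In particular, every $B\in\mathcal U$ is admissible.

**The iterates.** For every seminorm $p$,
$$(F_A^np)(v)=\max_{x\in\Sigma^\infty}\Big[\sum_{t<n}\gamma^t|\beta\tau_{x_{\le t}}v|+\gamma^np(\tau_{x_{\le n}}v)\Big], \tag{3}$$
where the bracket depends only on the first $n$ letters of $x$. This is trivial for $n=0$. For the induction step, substitute (3) into
$$(F_A^{n+1}p)(v)=|\beta v|+\gamma\max_\sigma(F_A^np)(\tau_\sigma v)$$
and merge the maxima over $\sigma$ and $x$ into one over the word $\sigma x$.

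Since $V$ is finite-dimensional, $p\le c\|\cdot\|$ for some $c$. To pass from the bracket in (3) to the series in (1), we remove the term $\gamma^np(\tau_{x_{\le n}}v)$ and add the terms with $t\ge n$. By (2), both changes are bounded independently of $x$, and
$$\big|(F_A^np)(v)-s_A(v)\big|\le Cq^n\Big(c+\frac{\|\beta\|}{1-q}\Big)\|v\|. \tag{4}$$
The same holds for every automaton in $\mathcal U$, with its own $\beta$ and the same $C$ and $q$.

**(a)** By (4), $s_A$ is a finite pointwise limit of seminorms, hence a seminorm. Since $\Sigma$ is finite, letting $n\to\infty$ in $F_A^{n+1}p=F_A(F_A^np)$ gives $s_A=F_As_A$. If $p$ is any fixed point, then $p=F_A^np\to s_A$, so $p=s_A$.

**(b)** By (1), the kernel of $s_A$ is $\{v:\beta\tau_xv=0\text{ for all finite words }x\}$. This subspace lies in $\ker\beta$ and is invariant under each $\tau_\sigma$. It contains every subspace $W$ with these two properties, because $\tau_xW\subseteq W\subseteq\ker\beta$.

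**(c)** The automata $A_i$ eventually lie in $\mathcal U$, so they are eventually admissible. By (3), each function $(B,v)\mapsto(F_B^n0)(v)$ is continuous. By (4), these functions converge locally uniformly on $\mathcal U\times V$. Hence $s_B(v)$ is jointly continuous in $(B,v)$ near any admissible automaton. Applying this at the admissible automaton $A-A$ gives
$$d_\gamma(A,A_i)=s_{A-A_i}(\alpha,-\alpha_i)\ \longrightarrow\ s_{A-A}(\alpha,-\alpha)=0.\qquad\blacksquare$$

**Remark.** The proof uses finite dimension only for the inequality $p\le c\|\cdot\|$. It therefore works unchanged for bounded operators, bounded forms and continuous seminorms on any normed space. In that setting even the ordinary spectral radius is discontinuous, by an example of Kakutani (see [7]). So the continuity theorem for $\rho$ is not concealed in the argument.

## 4. The Lipschitz and learning bounds

The proof of the main theorem is complete. This section and the next treat the other two principal results of [1].

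For admissible automata $A,A'$ on the same space, put
$$K=\sum_{t\ge0}a_t(A),\qquad K'=\sum_{t\ge0}a_t(A'),\qquad \eta=\max_\sigma\|\tau_\sigma-\tau'_\sigma\|.$$

**Theorem 2.** *In any norm,*
$$d_\gamma(A,A')\le K\|\alpha\|\,\|\beta-\beta'\|+\gamma\eta KK'\|\alpha\|\,\|\beta'\|+K'\|\beta'\|\,\|\alpha-\alpha'\|.$$
*Consequently, near any admissible automaton, $d_\gamma$ is at most a constant times the distance between the weights.*

*Proof.* Replace the factors of $\beta\tau_x\alpha$ by their primed versions one at a time:
$$f_A(x)-f_{A'}(x)=(\beta-\beta')\tau_x\alpha+\sum_{x=y\sigma z}\beta'\tau'_z(\tau_\sigma-\tau'_\sigma)\tau_y\alpha+\beta'\tau'_x(\alpha-\alpha').$$
The sum runs over the positions of $x$, with $\sigma$ the letter in that position. For $|x|=t$, this bounds $\gamma^t|f_A(x)-f_{A'}(x)|$ by
$$a_t(A)\|\alpha\|\|\beta-\beta'\|+\gamma\eta\|\alpha\|\|\beta'\|\sum_{i+j=t-1}a_i(A)a_j(A')+a_t(A')\|\beta'\|\|\alpha-\alpha'\|.$$
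Sum over $t$. The last assertion follows because (2) gives $K,K'\le C/(1-q)$ on $\mathcal U$. $\blacksquare$

If all transitions have norm at most $\theta<1/\gamma$, then $K,K'\le1/(1-\gamma\theta)$. This special case is Lemma 25 of [1].

We now recall the spectral learning algorithm [8, 1]. Let $V=\mathbb R^n$, and let $P,S$ be finite sets of words. Let $R$ be the matrix with columns $\tau_u\alpha$ for $u\in P$, and $L$ the matrix with rows $\beta\tau_w$ for $w\in S$. The *Hankel blocks*
$$H=LR,\qquad H_\sigma=L\tau_\sigma R,\qquad h_\alpha=L\alpha,\qquad h_\beta=\beta R$$
have values of $f_A$ as their entries. Assume $\operatorname{rank}H=n$. This is the usual assumption that the target is minimal and $(P,S)$ is complete.

The algorithm receives estimates $\hat H,\hat H_\sigma,\hat h_\alpha,\hat h_\beta$. Let $D$ be the diagonal matrix of the $n$ largest singular values of $\hat H$. Let $U,W$ have the corresponding orthonormal singular vectors as columns, so that $U^\top\hat HW=D$. The output $\hat A$ is
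$$\hat\alpha=U^\top\hat h_\alpha,\qquad \hat\tau_\sigma=U^\top\hat H_\sigma WD^{-1},\qquad\hat\beta=\hat h_\beta WD^{-1}.$$

**Corollary 3** ([1, Theorem 22], without irreducibility). *Let $A$ be admissible, and let each estimate have error at most $\delta$ in spectral norm. For small $\delta$, the output $\hat A$ is admissible and $d_\gamma(A,\hat A)=O(\delta)$. The constants depend only on $A,\gamma,P,S$.*

*Proof.* A perturbation of norm at most $\delta$ moves each singular value by at most $\delta$ (Weyl's inequality). So $D^{-1}$ is bounded for small $\delta$. The $n\times n$ matrices $Q=U^\top L$ and $Q'=RWD^{-1}$ are therefore bounded, and
$$QQ'=U^\top HWD^{-1}=I+O(\delta).$$
Hence $Q$ is invertible and $Q^{-1}=Q'(QQ')^{-1}=Q'+O(\delta)$. Substituting the true blocks for the estimates gives
$$\hat\alpha=Q\alpha+O(\delta),\qquad\hat\tau_\sigma=Q\tau_\sigma Q^{-1}+O(\delta),\qquad\hat\beta=\beta Q^{-1}+O(\delta).$$
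Since $Q$ and $Q^{-1}$ are bounded, changing basis by $Q$ puts the weights of $\hat A$ within $O(\delta)$ of those of $A$. This changes neither $\rho(\hat A)$ nor $f_{\hat A}$. Apply (2) and Theorem 2. $\blacksquare$

## 5. Undecidability

We use Post's theorem [12]: given a finite alphabet $\Delta$ and morphisms $\varphi,\psi:\Delta^*\to\{1,2\}^*$, it is undecidable whether they agree on some nonempty word. The problem stays undecidable when the first letter $b$ is prescribed, since one could otherwise try each $b$.

The matrix encoding below is Paterson's [11]. Its quadratic extension is due to Claus [6] and to Blondel and Canterini [5]; see Rote [14] for the history.

**Theorem 4** (implies [1, Theorem 20]). *Fix a rational $\gamma\in(0,1)$. Given an automaton $A$ of dimension $8$ with rational weights and $\rho(A)\le1$, it is undecidable whether $s_A(\alpha)>1/(1-\gamma)$.*

*Proof.* Identify words over $\{1,2\}$ with their decimal values, the empty word $\epsilon$ having value $0$. Distinct words have distinct values. For $w\in\Delta^*$ put $z_w=(\varphi(bw),\psi(bw),1)^\top$. Then $z_{w\sigma}=M_\sigma z_w$, where
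$$M_\sigma=\begin{pmatrix}10^{|\varphi(\sigma)|}&0&\varphi(\sigma)\\0&10^{|\psi(\sigma)|}&\psi(\sigma)\\0&0&1\end{pmatrix}$$
and the exponents are word lengths.

On the six-dimensional space of symmetric $3\times3$ matrices, with the maximum-entry norm, define
$$T_\sigma Z=M_\sigma ZM_\sigma^\top,\qquad\ell(Z)=Z_{33}-Z_{11}+2Z_{12}-Z_{22}.$$
The matrices $Z_w=z_wz_w^\top$ satisfy $Z_{w\sigma}=T_\sigma Z_w$. The number
$$\ell(Z_w)=1-\big(\varphi(bw)-\psi(bw)\big)^2$$
is positive exactly when $bw$ is a solution.

Compute an integer $m$ at least as large as $\|Z_\epsilon\|$, $\|\ell\|$ and all $\|T_\sigma\|$. Add a new letter $\#$ to $\Delta$. Define an automaton on triples $(Z,r,u)$, with $r,u\in\mathbb R$, by
$$\alpha=(Z_\epsilon/m,\,0,\,1),\qquad\beta(Z,r,u)=r+u,$$
$$\tau_\sigma(Z,r,u)=(T_\sigma Z/m,\,0,\,u)\quad(\sigma\in\Delta),\qquad\tau_\#(Z,r,u)=(0,\,\ell(Z)/m,\,u).$$
In the maximum norm, $\alpha$ and all transitions have norm at most $1$. So $\rho(A)\le1$, and every state reached from $\alpha$ has $u=1$ and $|r|\le1$. The absolute value of its output is therefore $1+r$.

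Along an infinite word, $r=0$ except immediately after the first $\#$. Thus the series in (1), at $v=\alpha$, equals $1/(1-\gamma)$ for a word containing no $\#$. For a word beginning with $w\#$, where $w\in\Delta^*$, it equals
$$\frac1{1-\gamma}+\frac{\gamma^{|w|+1}}{m^{|w|+2}}\,\ell(Z_w).$$
The supremum exceeds $1/(1-\gamma)$ exactly when some $bw$ is a solution. $\blacksquare$

The reduction in [1] produces stochastic transition matrices, although its theorem does not state that restriction. The reduction above uses signed matrices.

## References

1. B. Balle, P. Gourdeau, P. Panangaden. Bisimulation metrics for weighted automata. *ICALP 2017*, LIPIcs 80, 103:1–103:14; arXiv:1702.08017. Journal version: Bisimulation metrics and norms for real-weighted automata, *Inform. and Comput.* 282 (2022).
2. N. E. Barabanov. On the Lyapunov indicator of discrete inclusions, I–III. *Avtomatika i Telemekhanika*, 1988.
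3. M. Boreale. Weighted bisimulation in linear algebraic form. *CONCUR 2009*, 163–177.
4. G. O. Berger. On the differentiability of the value function of switched linear systems under arbitrary and controlled switching. arXiv:2511.20037, 2025.
5. V. D. Blondel, V. Canterini. Undecidable problems for probabilistic automata of fixed dimension. *Theory Comput. Syst.* 36 (2003), 231–245.
6. V. Claus. The $(n,k)$-bounded emptiness-problem for probabilistic acceptors and related problems. *Acta Inform.* 16 (1981), 139–160.
7. P. R. Halmos. *A Hilbert Space Problem Book*, 2nd ed. Springer, 1982.
8. D. Hsu, S. M. Kakade, T. Zhang. A spectral algorithm for learning hidden Markov models. *J. Comput. System Sci.* 78 (2012), 1460–1480.
9. O. Madani, S. Hanks, A. Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. *Artificial Intelligence* 147 (2003), 5–34.
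10. L. Ninite, A. Banse, G. O. Berger, R. M. Jungers. A path-complete approach for optimal control of switched systems. arXiv:2602.04310, 2026.
11. M. S. Paterson. Unsolvability in $3\times3$ matrices. *Stud. Appl. Math.* 49 (1970), 105–107.
12. E. L. Post. A variant of a recursively unsolvable problem. *Bull. Amer. Math. Soc.* 52 (1946), 264–268.
13. G.-C. Rota, G. Strang. A note on the joint spectral radius. *Indag. Math.* 22 (1960), 379–381.
14. G. Rote. Probabilistic finite automaton emptiness is undecidable for a fixed automaton. arXiv:2412.05198, 2024.
15. F. Wirth. The generalized spectral radius and extremal norms. *Linear Algebra Appl.* 342 (2002), 17–40.
16. W. Zhang, J. Hu, A. Abate. On the value functions of the discrete-time switched LQR problem. *IEEE Trans. Automat. Control* 54 (2009), 2669–2674.
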